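\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=1pt,parsep=0pt,topsep=3pt}
\usepackage[ruled,vlined,linesnumbered,noend]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proc}[1]{\mbox{\normalfont\texttt{#1}}}
\newcommand{\para}[1]{\smallskip\noindent\textbf{#1}}
\newcommand{\Oh}{\widehat{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\polylog}{polylog}

\title{Parallel and Fully Dynamic Graph Connectivity\\ in Sublogarithmic Work for Large Minibatches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When edges enter and leave a graph in large minibatches, must each of them still cost $\Omega(\log n)$ work, as single connectivity updates do? We show that it need not. We give a randomized parallel algorithm for fully dynamic connectivity on arbitrary $n$-vertex graphs that handles a minibatch of $b$ updates in polylogarithmic depth and $\log^2(2+n/b)\cdot(\log\log n)^{O(1)}$ expected amortized work per update. For minibatches of size $n/\polylog(n)$, this is $(\log\log n)^{O(1)}$, exponentially below the bounds of earlier dynamic algorithms for general graphs. We also prove a lower bound of $\Omega(\log(n/b))$ per operation for $\sqrt n\le b\le n/3$.
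\end{abstract}

\section{Introduction}

The dynamic connectivity problem asks for a data structure that follows a changing undirected graph and can tell \emph{which vertices currently lie in the same component}. In stream processing the changes come in minibatches. This offers two possible gains: a minibatch can be processed in parallel, and its updates can share work.

Simsiri, Tangwongsan, Tirthapura, and Wu~\cite{STTW} gave a work-efficient parallel algorithm for minibatches of insertions. They closed with two questions: whether large minibatches can be made cheaper than small ones, and whether deletions can be supported. Acar, Anderson, Blelloch, and Dhulipala~\cite{AABD} supported deletions with $O(\log n\log(1+n/b))$ work per update, where $b$ is the average size of a deletion minibatch. Batching thus shrinks one of the two logarithms in the classical sequential bound. The other remains for every $b\le n$.

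For single operations one logarithm is unavoidable~\cite{PD}. On forests, batching reduces it to $\log(1+n/b)$~\cite{TDB}. On general graphs the obstacle is the search for replacement edges, which is paid for by letting every edge be examined about $\log n$ times. Recomputing from scratch does not help once $b\le n/\log n$. In this paper we remove the obstacle: up to $\log\log n$ factors, the cost of an update depends only on $n/b$.

\para{Model:} The graph has vertex set $\{1,\dots,n\}$ and starts with no edges. \proc{Bulk-Insert} adds a minibatch of absent edges, and \proc{Bulk-Delete} removes a minibatch of present edges. \proc{Bulk-Find} labels a minibatch of vertices so that two of them get the same label exactly when they are connected; this also answers pairwise queries. Operations run one after another, and their sizes may vary freely. The stream has length polynomial in $n$ and does not depend on the algorithm's random choices. We write
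\[
L(b)=\log(2+n/b),\qquad \Oh(f)=O\bigl(f\cdot(\log\log n)^{O(1)}\bigr).
\]

\para{Contributions:}
\begin{description}[leftmargin=0pt]
\item[---]\emph{Fully Dynamic Parallel Connectivity.} We process a minibatch of size $b$ in polylogarithmic depth, with $\Oh(L(b))$ amortized work per insertion or query and $\Oh(L(b)^2)$ per deletion (Section~\ref{sec:main}). The work per update is $o(\log n)$ for all $b\ge n/2^{(\log n)^{0.49}}$, it is $(\log\log n)^{O(1)}$ for $b\ge n/\polylog(n)$, and it is constant for $b\ge n\log^{12}n$. We know of no earlier algorithm for general graphs, even a sequential one, that spends $o(\log n)$ per update on minibatches of size $n/\log n$.

\item[---]\emph{A Sparsifier Built from Short Random Walks.} The main new tool sets aside almost all redundant edges of a bounded-degree graph in $\Oh(1)$ work per edge. Each later deletion brings back only $\Oh(1)$ of them in expectation, apart from a small additive total (Section~\ref{sec:sparse}).

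\item[---]\emph{A Lower Bound.} For $\sqrt n\le b\le n/3$, every algorithm needs $\Omega(L(b))$ work per operation (Section~\ref{sec:lower}).
\end{description}
The two bounds differ by a square and by $\log\log n$ factors. For $b\le n^{1-\Omega(1)}$ our deletion bound does not improve on~\cite{AABD}. The exponent of $\log\log n$ is large, and we make no claim about practical performance.

\section{Related Work}

In the sequential setting, Holm, de Lichtenberg, and Thorup~\cite{HDT} achieve $O(\log^2 n)$ amortized time per update. Wulff-Nilsen~\cite{WN} saves a $\log\log n$ factor, and Huang et al.~\cite{HHKPT} reach $O(\log n(\log\log n)^2)$ expected time. P\u{a}tra\c{s}cu and Demaine~\cite{PD} prove the $\Omega(\log n)$ lower bound. Our lower bound applies their information-transfer method to a grid of a different shape.

In the parallel setting, De Man et al.~\cite{DM} obtain linear space while matching the work of~\cite{HDT}. Dhulipala et al.~\cite{DDK} process a minibatch in a constant number of massively parallel rounds. Neither gives sublogarithmic work per update.

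For deletions only, Aamand et al.~\cite{Aamand}, improving on Thorup~\cite{Thorup}, achieve $O(m+n\polylog(n))$ total time on $m$ edges. They use logarithmically many samples, remove small cuts, and locate those cuts with XOR fingerprints~\cite{AGM,KKM}. Section~\ref{sec:dense} is a parallel variant of their construction. It changes the removal rule so that removals cannot cascade within a round.

Our hierarchy follows Meierhans and Probst Gutenberg~\cite{MP} (see also~\cite{MPY}), who alternate sparsification with contraction in the style of Frederickson~\cite{Fred}. They observe that if a level passes on only the deletions it receives, the extra insertions add up across levels instead of multiplying. They also note that paths of low congestion can certify that an edge is redundant. Their goal is a worst-case bound, and their expander-based sparsifier costs $\polylog(n)$ per edge. Ours has to be exponentially cheaper.

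To build it we adapt three known devices: the use of entropy growth to compare random walks from adjacent vertices (see, e.g.,~\cite{BDKY}), hashing by random projection and rounding~\cite{DIIM}, and Doob's transform of a random walk.

\section{Preliminaries and Notation}

We measure work and depth on an arbitrary CRCW PRAM with $\Theta(\log n)$-bit words. Logarithms are binary and $n$ is sufficiently large. The letter $n$ always refers to the input graph, even when a subroutine runs on a much smaller one. ``With high probability'' (w.h.p.) means with probability $1-n^{-c}$ for any desired constant $c$. All depth bounds hold w.h.p.

Prefix sums, filtering, grouping by key, dictionary operations, spanning forests, Euler tours, and subtree sums take linear expected work and $\polylog(n)$ depth~\cite{JaJa,GSSB,GMV,Gazit}. On a small input, a randomized primitive that overruns its depth bound is restarted. We also use two dynamic structures.

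\begin{theorem}[\cite{HDT}]\label{thm:hdt}
A spanning forest of a graph with at most $k$ vertices and edges can be built and maintained sequentially under edge deletions in $O(k\log^2k)$ total time. A deletion adds at most one edge to the forest.
\end{theorem}

\begin{theorem}[\cite{AABD,TDB}]\label{thm:aabd}
After $O(\nu\log n)$ initial work, a spanning forest of a graph on $\nu\le n^{O(1)}$ vertices can be maintained under minibatches of insertions and deletions in $O(\log^2n)$ expected amortized work per edge and $\polylog(n)$ depth. An edge leaves the forest only when it is deleted.
\end{theorem}

This forest is stored in augmented Euler tour trees. They report the representative and size of a component in $O(\log n)$ expected work, and list a component in $O(\log n)$ expected work per vertex, with polylogarithmic depth. Parallel edges are handled by counting copies.

\para{Streams of Steps:} Our internal graphs are \emph{subcubic}: multigraphs of maximum degree three, where a loop counts twice. They change by \emph{steps}. A step does the following, in order, without ever exceeding degree three:
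\begin{enumerate}[label=(\roman*)]
\item it adds isolated vertices;
\item it \emph{expands} some vertices, replacing each such $v$ by a tree on $v$ and some new vertices, among which the edge ends at $v$ are distributed;
\item it \emph{inserts} edges;
\item it \emph{deletes} edges.
\end{enumerate}
Edges created in (ii) do not count as insertions. Vertices are never removed. The \emph{size} of a step is its number of new vertices, insertions, and deletions.

\begin{lemma}[Tree Partition, after~\cite{Fred}]\label{lem:tree}
Let $z\ge2$. A subcubic tree with $k$ vertices, $j$ of them marked, can be split into $O(1+j+k/z)$ subtrees of at most $z$ vertices each, so that marked vertices are singletons and at most two tree edges leave any non-singleton part. This takes $O(k)$ expected work and polylogarithmic depth.
\end{lemma}

\begin{proof}
Root the tree. Also mark the root and the vertex at every $\lfloor z/2\rfloor$-th position of the Euler tour. Then mark every vertex with two child subtrees containing marks, which at most doubles the number of marks. The parts are the marked vertices and the components left by their removal. Such a component has one edge to a marked parent and at most one to a marked child. It therefore occupies at most two mark-free stretches of the tour and has at most $z$ vertices. There are at most three components per mark.
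\end{proof}

\section{Bulk-Parallel Certificate for Dense Graphs}\label{sec:dense}

We begin with deletions in a graph that has many more edges than vertices.

\begin{theorem}\label{thm:dense}
Let a multigraph with $\nu\ge1$ vertices and $m$ edges, both at most $n^{O(1)}$, undergo a fixed sequence of deletion minibatches. One can maintain a growing edge set $C$ such that, w.h.p.,
\begin{enumerate}[label=(\arabic*)]
\item the surviving edges of $C$ always have the same components as the surviving graph, and
\item $|C|=O(m/\log^4n+\nu\log^7n)$ throughout.
\end{enumerate}
The expected total work is $O(m+\nu\log^{10}n)$. Initialization and each minibatch have $\polylog(n)$ depth.
\end{theorem}

\subsection{Sampling in Rounds}

Let $\ell=\lfloor\log\nu\rfloor+1$. For $i=1,\dots,\ell$, let $R_i$ consist of $\lceil m/\log^5n\rceil$ independent uniform draws from the initial edges, and let $D_i$ start empty. Let $E_0$ be the set of surviving edges and $\PP_0$ the partition into singletons. Initially and after every minibatch, round $i=1,\dots,\ell$ does the following.
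\begin{enumerate}
\item Put $R_i'=R_i\cap E_{i-1}$, and let $\PP_i$ be the partition into components of $R_1'\cup\dots\cup R_i'$.
\item Call a part of $\PP_{i-1}$ \emph{stalled} if it is also a part of $\PP_i$. Add to $D_i$ all edges of $E_{i-1}$ that leave a stalled part.
\item Put $E_i=E_{i-1}\setminus D_i$.
\end{enumerate}
We set $C=\bigcup_i(R_i\cup D_i)$. Over time, $D_i$ only grows, $E_i$ only shrinks, and parts of $\PP_i$ only split.

\begin{lemma}
The ends of every surviving edge are joined by surviving edges of $C$.
\end{lemma}

\begin{proof}
Call a part of $\PP_i$ \emph{open} if an edge of $E_i$ leaves it. An open part of $\PP_i$ cannot be a stalled part of $\PP_{i-1}$, so it is a union of at least two parts of $\PP_{i-1}$. Each of these is left by an edge of $R_i'\subseteq E_{i-1}$ and is therefore open. The number of open parts thus at least halves in every round, and $\PP_\ell$ has none. Hence a surviving edge either lies in some $D_i$ or has both ends in one part of $\PP_\ell$.
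\end{proof}

Let $\delta=\Theta(\log^6n)$, with a sufficiently large constant.

\begin{lemma}\label{lem:stall}
W.h.p., at most $\delta$ edges of $E_{i-1}$ leave a part whenever it is stalled in round $i$. Consequently $|D_i|\le2\nu\delta$.
\end{lemma}

\begin{proof}
Fix $R_1,\dots,R_{i-1}$. This fixes the whole history of $E_{i-1}$ and $\PP_{i-1}$. The sets that are ever parts of $\PP_{i-1}$ form a laminar family, so there are fewer than $2\nu$ of them. For such a set $X$, take the last time, if any, at which more than $\delta$ edges of $E_{i-1}$ leave $X$. The sample $R_i$ misses all these edges with probability at most $\exp(-\delta/\log^5n)$. Otherwise $X$ is not stalled at that time or earlier. A union bound gives the first claim. The second follows because $X$ adds edges to $D_i$ only when it first stalls.
\end{proof}

Summing over the rounds gives the size bound in Theorem~\ref{thm:dense}.

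\subsection{Finding the Edges That Leave a Stalled Part}

\para{Maintaining the Parts:} For each $i$ we store $R_1'\cup\dots\cup R_i'$ in the structure of Theorem~\ref{thm:aabd}. Each edge records its occurrences in the samples. Over all rounds these structures receive $O(\ell^2\lceil m/\log^5n\rceil)$ updates, which cost $O(m+\nu\log^4n)$. A minibatch that deletes no sampled edge changes no $\PP_i$ and no $D_i$, and we skip the rounds for it.

Every vertex stores the \emph{name} of its part in each $\PP_i$. When a part splits, each piece contains an end of a removed edge, so we can find the pieces and their sizes. A largest piece keeps the name. The others are listed and get new names, and we record their vertices as having left the old name. A vertex has $O(\log n)$ names per round. A newly stalled part is a new part of $\PP_i$, and we recognize it by comparing sizes in $\PP_{i-1}$ and $\PP_i$.

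\para{Choosing Where to Search:} Let $X$ be newly stalled in round $i$, and let $F=E_{i-1}\setminus D_i$ before the additions to $D_i$. We need the at most $\delta$ edges of $F$ that leave $X$. If no part with the name of $X$ has stalled before, put $Y=X$. Otherwise let $X_0\supset X$ be the last one that did, and put $Y=X_0\setminus X$. No edge of $F$ leaves $X_0$, so in both cases the same edges of $F$ leave $X$ and $Y$. A vertex belongs to at most two sets $Y$ per name, and hence to $O(\log^2n)$ sets $Y$ overall.

\para{Searching:} At initialization, give each non-loop edge a random $\Theta(\log n)$-bit fingerprint and one of $\kappa=\lceil\delta\log^2n\rceil$ random colors. For every vertex $v$ and color, store the list of initial edges of that color at $v$ and the XOR of the fingerprints of the surviving ones. W.h.p.\ each list has length $O(\deg(v)/\kappa+\log n)$, where $\deg$ is the initial degree. A deletion changes two XORs, at constant expected work.

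For each color, XOR the stored values over $v\in Y$. Cancel the contribution of each surviving edge of $D_1\cup\dots\cup D_i$ at each of its ends in $Y$. What remains is the XOR over the edges of $F$ of that color that leave $Y$. As defined, $F$ and $Y$ do not depend on the fingerprints. So w.h.p.\ the result is nonzero exactly for the at most $\delta$ colors that have such an edge. We scan the lists of these colors at all $v\in Y$ and keep the edges of $F$ with exactly one end named $X$.

One search costs, at vertex $v$, work $O(\kappa+\delta\deg(v)/\kappa+\delta\log n)$ plus the number of edges of $\bigcup_iD_i$ at $v$. Multiplying by $O(\log^2n)$ and summing over $v$ gives $O(m+\nu\log^{10}n)$. All searches of a round run in parallel, and their results affect only later rounds. The depth is therefore polylogarithmic, which completes the proof of Theorem~\ref{thm:dense}.\qed

\para{Failures:} This is the only part of the algorithm that can give a wrong result. From now on we analyze the execution in which fingerprints never err, and we halt it if some $C$ exceeds its size bound. The real execution, cut off after polynomially many instructions, agrees with it w.h.p. The difference adds $O(1)$ to the expected work.

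\section{Bulk-Parallel Sparsifier for Subcubic Graphs}\label{sec:sparse}

Theorem~\ref{thm:dense} is useless on a sparse graph. This section obtains a sparsifier for that case. The \emph{excess} of a graph is the number of edges outside a spanning forest.

\begin{theorem}\label{thm:sparse}
For every constant $\beta>0$ there is $\lambda=\Oh(1)$, $\lambda\ge1$, with the following property. Let a subcubic graph $G$, initially on $s\le n^{O(1)}$ vertices, undergo a fixed sequence of steps. Algorithm \proc{Sparsify} maintains a spanning subgraph $H$ with the same components as $G$, where:
\begin{enumerate}[label=(\arabic*)]
\item Initially $H$ has excess at most $\beta s$.
\item Each step of $G$ is also applied to $H$, with some additional insertions called \emph{releases}.
\item Releases are \emph{direct} or \emph{indirect}. A step with $d$ deletions has at most $\lambda d$ direct releases in expectation. There are $O(s/\log^4n)$ indirect releases in total.
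\item The expected total work is $\Oh(s+\text{total size of the steps})$. Initialization and each step have $\polylog(n)$ depth.
\end{enumerate}
\end{theorem}

\para{Overview:} Run a random walk for $\Oh(1)$ steps. In a grid it stays concentrated on few vertices, and the graph can be cut into blocks of polylogarithmic size. On such blocks Theorem~\ref{thm:hdt} costs only $\Oh(1)$ per edge. In an expander the walk spreads out, and it can be steered to a sparse random set of roots without loading any vertex heavily in expectation. Moving edge ends to their roots then produces a dense graph, to which Theorem~\ref{thm:dense} applies. We show that in any graph, almost every edge is in one of these two situations.

\subsection{Blocks and Routes}

Let $\rho$ be the largest power of two that is at most $1/\log^{11}n$.

\begin{lemma}[Blocks and Routes]\label{lem:walk}
For every constant $\varepsilon\in(0,1)$ there is an integer $\Delta=\Oh(1)$, $\Delta\ge6/\varepsilon$, with the following property. Given a loopless multigraph $\Gamma$ with $N$ vertices and maximum degree at most $\Delta$, one can compute in $\Oh(N)$ expected work and $\polylog(n)$ depth:
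\begin{itemize}
\item disjoint vertex sets, called \emph{blocks}, of size $\polylog(n)$;
\item a set of \emph{roots}, containing each vertex with probability $\rho$;
\item at most $\varepsilon\Delta N$ \emph{guide edges};
\item a set of \emph{anchored} vertices, each with a \emph{route}: a walk of length $\Oh(1)$ along guide edges from that vertex to a root.
\end{itemize}
Moreover:
\begin{enumerate}[label=(\alph*)]
\item In expectation, at most $4\varepsilon\Delta N$ edges neither lie inside a block nor have two anchored ends.
\item Every fixed vertex lies on $\Oh(1)$ routes in expectation.
\end{enumerate}
\end{lemma}

\begin{proof}
Set
\[
\eta=\rho^2,\quad h=\log(1/\eta),\quad k=144h(h+3),\quad \gamma=\varepsilon/k,\quad
T=\lceil4(h+2)/\gamma^2\rceil,\quad \Delta=\lceil T/\varepsilon\rceil .
\]
Since $h=\Theta(\log\log n)$, the numbers $k$, $1/\gamma$, $T$, and $\Delta$ are all $\Oh(1)$. Let $A$ be the adjacency matrix of $\Gamma$, padded on the diagonal to have row sums $\Delta$. The matrix $P=\frac12I+\frac1{2\Delta}A$ is symmetric and doubly stochastic. Let $p_t^v$ be row $v$ of $P^t$. Choose $t$ uniformly from $\{0,\dots,T-1\}$ and write $p^v=p_t^v$. These rows are never computed. The algorithm only multiplies a few vectors by $P$.

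\smallskip\noindent$\rhd$ \textbf{Blocks.}
Define a random hash $g$ as follows. Choose $i$ uniformly from $\{0,\dots,h+2\}$. Independently for each vertex $x$, let $\xi_x=\pm2^i$, with a uniform sign, with probability $2^{-i}$, and let $\xi_x=0$ otherwise. Choose $\theta$ uniformly from $[0,1)$ and put $g(v)=\lfloor(P^t\xi)_v+\theta\rfloor$. Since $\E|\xi_x|=1$, for fixed $t$ we have
\begin{equation}\label{eq:hash}
\Pr[g(u)\ne g(v)]=\E\min\{1,|\langle p^u-p^v,\xi\rangle|\}\le\|p^u-p^v\|_1 .
\end{equation}
Draw $k$ independent hashes and keep the edges whose ends agree on all of them. The blocks are the resulting components with at most $4/\eta$ vertices.

\smallskip\noindent$\rhd$ \textbf{Routes.}
Make each vertex a root independently with probability $\rho$. Let $w_0$ be the indicator vector of the roots, and let $w_j=P^jw_0$. A vertex $v$ is anchored if $w_{t+1}(v)\ge\rho\gamma/(4\Delta)$. For $j=1,\dots,t+1$, each $x$ with $w_j(x)>0$ independently chooses a vertex $\mathrm{next}_j(x)$, taking $y$ with probability
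\[
P(x,y)\,w_{j-1}(y)/w_j(x).
\]
If $y\ne x$, one edge between $x$ and $y$ becomes a guide edge. There are at most $TN\le\varepsilon\Delta N$ of these. The route of an anchored $v$ is given by $v_{t+1}=v$ and $v_{j-1}=\mathrm{next}_j(v_j)$. It ends at a root because $w_0(v_0)>0$.

The construction uses $O(kT)$ multiplications by $P$. All vector entries are multiples of $(2\Delta)^{-T}$ of magnitude at most $2^{h+2}$, so they fit exactly in a word. We may draw $\theta$ from the same grid without changing~\eqref{eq:hash}. This gives the work and depth bounds.

\smallskip\noindent\emph{Proof of (b).}
Fix $t$ and the roots. The transition probabilities telescope, so for anchored $v$,
\[
\Pr[v_j=x]=P^{t+1-j}(v,x)\,\frac{w_j(x)}{w_{t+1}(v)}\le\frac{4\Delta}{\rho\gamma}\,P^{t+1-j}(v,x)\,w_j(x).
\]
The columns of $P^{t+1-j}$ sum to one, and $\E\,w_j(x)=\rho$. Summing over $v$ and $j$ shows that $x$ lies on at most $4\Delta(T+1)/\gamma$ routes in expectation.

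\smallskip\noindent\emph{Proof of (a).}
Let $X_v=\{x:p^v(x)>\eta\}$, so that $|X_v|\le1/\eta$. Call $v$ \emph{concentrated} if $p^v(X_v)\ge1-\gamma$, and \emph{diffuse} otherwise. We make three claims.

\smallskip\noindent\emph{Claim 1: Given $t$, an edge with a diffuse end $u$ has two anchored ends with probability at least $1-\varepsilon$.}
Let $Z=\sum_{x\notin X_u}p^u(x)w_0(x)$. Its mean $\mu$ exceeds $\rho\gamma$, and its variance is at most $\eta\mu$. By Chebyshev's inequality,
\[
\Pr[Z<\rho\gamma/2]\le4\eta/\mu\le4\rho/\gamma\le\varepsilon .
\]
Otherwise $w_t(u)\ge\rho\gamma/2$. If $v$ is $u$ or a neighbor of $u$, then $w_{t+1}(v)\ge w_t(u)/(2\Delta)$, so $v$ is anchored.

\smallskip\noindent\emph{Claim 2: In expectation, the hashes separate at most $3\varepsilon\Delta N$ edges with two concentrated ends.}
We use an entropy that is truncated at scale $\eta$. Put
\[
\varphi(y)=\eta\ln\eta-(y+\eta)\ln(y+\eta),\qquad \Phi(p)=\sum_x\varphi(p(x)).
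\]
We have $\varphi(0)=0$ and $-2\le\varphi'\le h$ on $[0,1]$. Hence $-2\le\Phi(p)\le h$ for every distribution $p$, however large its support. From $\varphi''(y)=-1/(y+\eta)$ we get
\[
\varphi\Bigl(\frac{y+y'}2\Bigr)\ge\frac{\varphi(y)+\varphi(y')}2+\frac{(y-y')^2}{8(y+y'+\eta)} .
\]
Define
\[
J_t(u,v)=\sum_x\frac{(p_t^u(x)-p_t^v(x))^2}{p_t^u(x)+p_t^v(x)+\eta}.
\]
Now $p_{t+1}^v=\sum_u\frac{A(v,u)}{\Delta}\cdot\frac{p_t^v+p_t^u}{2}$. Apply the concavity of $\Phi$, then the midpoint inequality, and sum over $v$ to obtain
\[
\sum_v\Phi(p_{t+1}^v)\ge\sum_v\Phi(p_t^v)+\frac1{4\Delta}\sum_{uv\in E(\Gamma)}J_t(u,v).
\]
Telescoping over $t=0,\dots,T-1$ gives $\E_t\sum_{uv}J_t(u,v)\le4\Delta N(h+2)/T\le\gamma^2\Delta N$. There are at most $\Delta N/2$ edges, so $\E_t\sum_{uv}\sqrt{J_t(u,v)}\le\gamma\Delta N$ by Cauchy--Schwarz.

Suppose $u$ and $v$ are concentrated. On $X_u\cup X_v$ each denominator in $J_t$ is at most $2(p^u(x)+p^v(x))$, so these denominators sum to at most $4$. Outside this set, each distribution has mass at most $\gamma$. Cauchy--Schwarz now gives $\|p^u-p^v\|_1\le2\sqrt{J_t(u,v)}+2\gamma$. The expected sum of these distances over such edges is at most $3\gamma\Delta N$. The claim follows from~\eqref{eq:hash} and $k\gamma=\varepsilon$.

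\smallskip\noindent\emph{Claim 3: Given $t$, a concentrated vertex $v$ lies in a block with probability at least $1-\varepsilon$.}
Let $U=\{u:p^u(X_v)\ge1/4\}$, which contains $v$. Since $\sum_up^u(X_v)=|X_v|$, we have $|U|\le4/\eta$. Take $u\notin U$ and put $f=p^v-p^u$. Then $f(X_v)\ge1/2$, and entries of magnitude below $\eta/4$ contribute at most $1/4$ to this sum. So the entries of magnitude at least $\eta/4=2^{-(h+2)}$ have total magnitude at least $1/4$. With $y_i=2^{-i}\,|\{x:|f(x)|\ge2^{-i}\}|$, it follows that
\[
\sum_{i=0}^{h+2}y_i\ge\frac18,\qquad y_i\le\|f\|_1\le2 .
\]
If a hash uses scale $i$, some $x$ has $|f(x)\xi_x|\ge1$ with probability at least $1-e^{-y_i}\ge y_i/3$. At least one of the two signs of this $\xi_x$ makes $|\langle f,\xi\rangle|\ge1$. Thus one hash separates $u$ from $v$ with probability at least $1/(48(h+3))$, and all $k$ fail with probability at most $e^{-3h}\le\eta^3$.

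The component of $v$ can extend beyond $U$ only if one of the at most $4\Delta/\eta$ outside neighbors of $U$ agrees with $v$ on every hash. This has probability at most $4\Delta\eta^2\le\varepsilon$, proving the claim.

\smallskip
Together, the claims bound the expectation in (a) by $3\varepsilon\Delta N+\varepsilon|E(\Gamma)|\le4\varepsilon\Delta N$.
\end{proof}

\subsection{Maintaining the Sparsifier}

We now prove Theorem~\ref{thm:sparse}. The constant $\varepsilon$ will be chosen in terms of $\beta$.

\para{Initialization:} Take a spanning forest of $G$ and put $z=\lfloor\Delta/3\rfloor$. A tree with at most $z$ vertices is a single \emph{cell}. Larger trees are split into cells by Lemma~\ref{lem:tree}. Let $\Gamma$ have as vertices the cells of the larger trees, and as edges the edges of $G$ between different cells. It has maximum degree at most $\Delta$ and $N=O(s/\Delta)$ vertices. Apply Lemma~\ref{lem:walk} and divide the edges of $\Gamma$ into three kinds.
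\begin{itemize}
\item An edge inside a block is \emph{local}. Each block maintains a spanning forest of its local edges by Theorem~\ref{thm:hdt}.
\item Any other edge with two anchored ends is \emph{long}. Replacing its ends by the roots of their routes gives an edge of the \emph{root graph}. If there are roots, we maintain a certificate $C$ for this graph by Theorem~\ref{thm:dense}.
\item The remaining edges are \emph{leftover}.
\end{itemize}
The graph $H$ consists of the trees of the cells and the \emph{active} edges. Initially these are the guide edges, the block forests, the leftover edges, and $C$. Edges of $G$ outside $H$ are \emph{dormant}.

The excess of $H$ is at most the number of active edges, whose expectation is
\[
O(\varepsilon\Delta N+s/\log^4n+\rho N\log^7n)=O(\varepsilon s).
\]
Choose $\varepsilon$ so that this is at most $\beta s/4$. Keeping the cells, repeat the construction until there are at most $\beta s$ active edges and at most $4\rho N$ roots. By Markov's inequality an attempt succeeds with probability at least $1/2$. Conditioning on success therefore at most doubles any nonnegative expectation and any failure probability.

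\para{Processing a Step:} New vertices, expansions, and insertions are copied to $H$. A vertex created by expanding $v$ belongs to the cell of $v$, if $v$ has one. A cell \emph{fails} the first time an edge with an end in it is deleted. For all newly failed cells $x$ in parallel, we do the following.
\begin{enumerate}
\item Activate all dormant edges with an end in $x$.
\item Remove the local edges at $x$ from its block, and activate the edges that enter the block's forest. Each block does this sequentially.
\item Every cell whose route contains $x$ stops being anchored. Activate its dormant edges and remove its long edges from the root graph.
\end{enumerate}
We then activate the edges that have entered $C$, and finally apply the deletions to $H$. Activating a dormant edge is a release. It is indirect if it comes from $C$, and direct otherwise.

\para{Correctness:} A cell that has not failed is connected in $H$, and no initial edge between two such cells has been deleted. A dormant edge $e$ has its ends in cells that have not failed. If they are the same cell, the ends are connected in $H$. If $e$ is local, its block's forest joins its two cells by active edges through cells that have not failed.

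If $e$ is long, it is still in the root graph, so its two roots are joined by surviving edges of $C$. Both $e$ and these edges have anchored ends. The route of an anchored cell consists of guide edges and passes through no failed cell. Concatenating the routes and the edges of $C$ connects the ends of $e$ in $H$. Thus $G$ and $H$ have the same components.

\para{Cost:} The cells are chosen first, and the steps then determine which of them fail and when. Failures are therefore independent of the choices in Lemma~\ref{lem:walk}. A deletion makes at most two cells fail. A failed cell on $r$ routes causes at most $\Delta(2+r)$ direct releases, which is $\Oh(1)$ in expectation by Lemma~\ref{lem:walk}(b). This defines $\lambda$.

Before we condition on success, the root graph and its deletions are independent of the random choices in Theorem~\ref{thm:dense}. The root graph has $O(s)$ edges and $O(s/\log^{11}n)$ vertices. Hence $|C|=O(s/\log^4n)$, and maintaining $C$ costs $O(s)$.

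A block has polylogarithmic size. It costs $O((\log\log n)^2)$ per vertex and edge, and its entire sequential history takes polylogarithmic time. Each cell stores the list of routes through it. These lists have total length $\Oh(N)$, and each is read once. The work and depth bounds follow.\qed

\section{Fully Dynamic Parallel Algorithm}\label{sec:main}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a randomized data structure for fully dynamic connectivity on $n$ vertices with the following properties on any fixed stream of polynomial length.
\begin{enumerate}[label=(\arabic*)]
\item W.h.p., all answers are correct and every operation has $\polylog(n)$ depth.
\item The expected total work is $\Oh(n)$ plus a charge for each minibatch. For a minibatch of size $b$, the charge is $\Oh(bL(b))$ for \proc{Bulk-Insert} and \proc{Bulk-Find}, and $\Oh(bL(b)^2)$ for \proc{Bulk-Delete}.
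\item An update minibatch of size $b\ge n\log^{12}n$ is charged only $O(b)$.
\end{enumerate}
\end{theorem}

\para{Overview:} A graph of small excess can be contracted to a fraction of its size. We alternate \proc{Sparsify} with contraction to get levels of geometrically decreasing size, and we rebuild a level once it has changed too much. Only about $L(b)$ levels are larger than a minibatch of size $b$. An insertion costs $\Oh(1)$ at each of them, and a deletion creates $\Oh(1)$ insertions at each of them.

\subsection{Contracting a Graph of Small Excess}

\begin{lemma}[\proc{Contract}]\label{lem:contract}
There is a constant $c\ge1$ with the following property. Let a subcubic graph $H$ of initial excess $\mu$ undergo steps. One can maintain a partition of $H$ into subtrees, called \emph{clusters}, and a subcubic graph $G'$ obtained by contracting the clusters and omitting some isolated vertices. Each step of $H$ induces a step of $G'$ with the same numbers of insertions and deletions. After $u$ insertions and deletions in total,
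\[
|V(G')|\le|V(H)|/4+c(\mu+u).
\]
The expected work is linear in the initial size of $H$ plus the sizes of the steps, and the depth is polylogarithmic.
\end{lemma}

\begin{proof}
Let $z$ be a large constant. Call an edge \emph{external} if it is not in the tree of a cluster. Initially, take a spanning forest and mark the ends of the $\mu$ other edges. An unmarked tree with at most $z$ vertices is one cluster and is omitted from $G'$. Split the other trees by Lemma~\ref{lem:tree}. This gives $O(\mu+|V(H)|/z)$ vertices of $G'$, each of degree at most three.

In a step, a new isolated vertex becomes an omitted cluster, and an expansion enlarges the cluster in which it occurs. A cluster is \emph{dirty} if it now has more than $2z$ vertices or contains an end of an edge being inserted or deleted. In a dirty cluster, mark these ends and the at most three ends of its external edges, and apply Lemma~\ref{lem:tree} to its tree. Every edge being deleted is now external. Every new cluster has at most three external edge ends, counting those being inserted. In $G'$, add the dirty cluster if it was omitted and expand it into the tree of its parts. Then perform the insertions and deletions.

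Suppose a dirty cluster has gained $g$ vertices since it was formed and contains $j$ ends of updated edges. It has at most $z+g$ vertices, and either $j\ge1$ or $g>z$. It thus yields $O(j+g/z)$ parts at cost $O(zj+g)$. Summing gives $|V(G')|=O(|V(H)|/z+\mu+u)$, with a constant independent of $z$. Take $z$ large enough.
\end{proof}

\subsection{The Hierarchy}

Let $G_0$ be a subcubic graph that undergoes a fixed sequence of steps and never has more than $S\le n^{O(1)}$ vertices. Assume each step has at least one insertion or deletion. For $j=0,\dots,J=\lfloor\log S\rfloor$, put
\[
S_j=S/2^j,\qquad B_j=S_j/(16c).
\]
Level $j$ runs \proc{Sparsify} on $G_j$ with $\beta=1/(8c)$ to get $H_j$, and runs \proc{Contract} on $H_j$ to get $G_{j+1}$. It has two counters, $\mathit{load}_j$ and $\mathit{rel}_j$. The procedure $\proc{Rebuild}(j)$ initializes levels $j,\dots,J$ in order from the current $G_j$, with fresh randomness and zero counters. An \emph{epoch} of a level runs from one initialization to the next. Algorithm~\ref{alg:step} processes a step.

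\begin{algorithm}[ht]
\caption{$\proc{Apply-Step}(\sigma)$}\label{alg:step}
\small
\KwIn{a step $\sigma$ that has just been applied to $G_0$.}
\For{$j=0,1,\dots,J$, while $\sigma$ is nonempty}{
  $\mathit{load}_j\gets\mathit{load}_j+(\text{insertions in }\sigma)+4\lambda\cdot(\text{deletions in }\sigma)$\;
  \lIf{$\mathit{load}_j>B_j$}{$\proc{Rebuild}(j)$ and \Return}
  Pass $\sigma$ to \proc{Sparsify} at level $j$, obtaining a step $\sigma'$ of $H_j$\;
  $\mathit{rel}_j\gets\mathit{rel}_j+(\text{releases in }\sigma')$\;
  \lIf{$\mathit{rel}_j>B_j$}{$\proc{Rebuild}(j)$ and \Return}
  Pass $\sigma'$ to \proc{Contract} at level $j$, and let $\sigma$ be the resulting step of $G_{j+1}$\;
}
\end{algorithm}

The tests ensure that \proc{Contract} sees at most $2B_j$ insertions and deletions per epoch. If $|V(G_j)|\le S_j$, Lemma~\ref{lem:contract} gives
\[
|V(G_{j+1})|\le S_j/4+c(\beta S_j+2B_j)=S_j/2 .
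\]
So $|V(G_j)|\le S_j$ always holds, and $G_{J+1}$ is empty. A step visits $O(\log n)$ levels and has polylogarithmic depth. No level influences an earlier one, so the input of a level is independent of its own randomness, as Theorem~\ref{thm:sparse} requires.

\para{Queries:} Replace each queried vertex of $G_j$ by its cluster. An omitted cluster is an entire component, and we use the pair (level, cluster) as the label. The other clusters are vertices of $G_{j+1}$; we remove duplicates among them and recurse. For $q$ vertices this costs $O(\sum_j\min\{q,S_j\})=O(q\log(2+S/q))$.

\smallskip
The end of an epoch can depend on the level's own random choices. The next lemma shows that this costs only a factor of two.

\begin{lemma}\label{lem:direct}
Fix a step of $G_0$ with $d$ deletions. The expected number of direct releases at any level $j$ during this step is at most $2\lambda d$.
\end{lemma}

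\begin{proof}
Let the step occur at time $\tau$. Condition on all randomness of the levels before $j$. This fixes the steps that reach level $j$ and the times at which earlier levels force it to be rebuilt. Call a time $t<\tau$ \emph{eligible} if an epoch started at $t$ would be ended neither by an earlier level nor by the load test up to and including time $\tau$. Let $A_t$ be the event that level $j$ is initialized at time $t$. Only an epoch that starts at an eligible time can release edges at time $\tau$.

Given $A_t$ for an eligible $t$, imagine running this instance of \proc{Sparsify} through time $\tau$ without the release test. Its randomness is fresh. It makes at most $\lambda d$ direct releases at time $\tau$ in expectation, so the quantity we want is at most $\lambda d\sum_t\Pr[A_t]$, summed over eligible $t$.

The same run sees at most $B_j/(4\lambda)$ deletions. Its expected total number of releases is at most $B_j/4+O(S_j/\log^4n)\le B_j/2$. By Markov's inequality, given $A_t$, the real epoch is still running just before time $\tau$ with probability at least $1/2$. Only one epoch is running then, so $\sum_t\Pr[A_t]\le2$.
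\end{proof}

\begin{lemma}[Work of the Hierarchy]\label{lem:work}
Suppose step $\tau$ has $a_\tau$ insertions and $d_\tau$ deletions, and put $K_\tau=\log(2+S/(a_\tau+d_\tau))$. The expected total work is $\Oh\bigl(S+\sum_\tau(a_\tau K_\tau+d_\tau K_\tau^2)\bigr)$.
\end{lemma}

\begin{proof}
In one epoch, level $j$ processes steps of total size $O(S_j)$. Conditioned on its start, the epoch therefore costs $\Oh(S_j)$ in expectation. Let $Q$ be the sum of $B_j$ over all calls $\proc{Rebuild}(j)$ made by Algorithm~\ref{alg:step}. Since the $S_j$ decrease geometrically, the sum of $S_j$ over all epochs of all levels is $O(S+Q)$. Hence the expected work is $\Oh(S+\E Q)$, and there are $O((S+Q)/\log^4n)$ indirect releases altogether.

Let $r_{i,\tau}$ be the number of releases at level $i$ in step $\tau$. If the step reaches level $j$, it has $d_\tau$ deletions and $a_\tau+\sum_{i<j}r_{i,\tau}$ insertions. A call to $\proc{Rebuild}(j)$ requires a counter to have grown by more than $B_j$ within the epoch. Therefore
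\[
Q\le\sum_\tau\sum_j\min\Bigl\{B_j,\ a_\tau+4\lambda d_\tau+\sum_{i\le j}r_{i,\tau}\Bigr\}.
\]
For a fixed $\tau$, the levels with $B_j\le a_\tau+d_\tau$ contribute at most $2(a_\tau+d_\tau)$. The others are the first $O(K_\tau)$ levels, and for them we use the second term of the minimum. By Lemma~\ref{lem:direct}, everything except the indirect releases contributes $O(a_\tau K_\tau+\lambda d_\tau K_\tau^2)$ in expectation.

Each indirect release is counted at most $J+1=O(\log n)$ times, so together they contribute at most $(S+Q)/2$. Moving $Q/2$ to the left side proves the lemma.
\end{proof}

\subsection{General Graphs}

\begin{lemma}\label{lem:general}
If the graph never has more than $M$ edges, where $n\le M\le n^{O(1)}$, then parts (1) and (2) of Theorem~\ref{thm:main} hold with $L(b)$ replaced by $\log(2+M/b)$.
\end{lemma}

\begin{proof}
Represent each vertex $v$ in $G_0$ by a path with $v$ at one end. To give $v$ another $k$ edge ends, expand $v$ so that its path gains $k$ new vertices and still ends at $v$, and attach one edge end to each new vertex. A deletion leaves the paths unchanged. Each update minibatch is then one step of a subcubic graph.

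We work in phases. A phase that starts with $m$ edges builds $G_0$ and the hierarchy afresh with $S=4(n+m)$. This leaves room for $n+m$ updates. The minibatch that exceeds this number is applied directly to the edge set and starts the next phase. The additive term $\Oh(S)$ of the new phase is charged to the updates of the old one, including that minibatch. Since $S=O(M)$, Lemma~\ref{lem:work} and the query bound finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M_0=\lceil n\log^{11}n\rceil$. Inserted edges go into a \emph{buffer}. When a minibatch brings the buffer to $m\ge M_0$ edges, we \emph{seal} these edges as a group, empty the buffer, and start an instance of Theorem~\ref{thm:dense} on the group. That instance costs $O(m)$ in total, and its certificate has $O(m/\log^4n)$ edges. A dictionary sends each deletion to its group or to the buffer.

The surviving certificate edges of all groups are kept in one instance of Theorem~\ref{thm:aabd}, with spanning forest $F$. The union of $F$ and the buffer has the same components as the input graph and has $O(M_0)$ edges. We maintain this union by Lemma~\ref{lem:general}, passing changes to $F$ as separate minibatches. The resulting stream is independent of the randomness used in that lemma. An insertion minibatch that causes a seal is not passed on.

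If the input has $I$ insertions in total, the certificates and $F$ undergo $O(I/\log^4n)$ changes. Each costs $\Oh(\log^2n)$, for a total of $O(I)$. A seal deletes fewer than $M_0$ buffered edges from the union in one minibatch. This costs $\Oh(M_0)$, which we spread over the at least $M_0$ sealed edges.

Otherwise, an input minibatch of size $b$ passes on at most $b$ buffer updates or queries. Up to a constant factor, the charges in Lemma~\ref{lem:general} increase with the minibatch size. Also $\log(2+M_0/b)=O(L(b)+\log\log n)$. This proves (2). No minibatch passed to Lemma~\ref{lem:general} is charged more than $\Oh(M_0)$, which is $O(b)$ when $b\ge n\log^{12}n$. This proves (3). Part (1) follows from a union bound over the polynomially many subroutine calls.
\end{proof}

\section{Lower Bound}\label{sec:lower}

Some dependence on $n/b$ is necessary, even on disjoint paths and with unrestricted depth. The proof follows P\u{a}tra\c{s}cu and Demaine~\cite{PD}.

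\begin{theorem}
Let $\sqrt n\le b\le n/3$. There is a distribution on streams of $\Theta(n/b)$ minibatches, each of size $b$ or $2b$, with the following property. Any data structure with $O(\log n)$-bit words that answers the whole stream correctly with probability at least $9/10$ makes $\Omega(nL(b))$ memory accesses in expectation.
\end{theorem}

\begin{proof}
Let $K\ge2$ be the largest power of two with $(K+1)b\le n$. Arrange vertices in columns $0,\dots,K$ of $b$ vertices each. Join columns $x$ and $x+1$ by a perfect matching $\pi_x$, initially the identity. In round $t=0,\dots,K-1$, let $x$ be the reversal of the $\log K$ bits of $t$. Delete $\pi_x$, insert a uniformly random matching in its place, and call \proc{Bulk-Find} on columns $0$ and $x+1$. The answer reveals $\pi_x\circ\dots\circ\pi_0$.

Consider a dyadic interval of $2k$ rounds. Let $X$ be the matchings inserted in its first half. Let $Z$ consist of all other matchings and the algorithm's random bits. Let $W$ be the set of reads in the second half whose cell was last written in the first half. Given $Z$, the addresses and contents of these cells suffice to simulate the second half, and they can be encoded in $O((1+|W|)\log n)$ bits.

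In increasing order, the positions $x$ used in the interval alternate between the first and second halves, starting with the first. So, taken in order of position, each answer of the second half involves exactly one new matching of $X$, and determines it if the answers are correct. Given $Z$, the entropy of $X$ is $k\log(b!)$. By Fano's inequality the encoding has expected length at least $0.9\,k\log(b!)-1$. Since $b\ge\sqrt n$, we get $\E|W|=\Omega(kb)$.

A read belongs to $W$ for at most one dyadic interval. Summing over the intervals gives $\Omega(Kb\log K)=\Omega(nL(b))$.
\end{proof}

\section{Conclusion}

Large minibatches remove the logarithmic cost of fully dynamic connectivity on general graphs, and they do so with polylogarithmic depth. Up to $\log\log n$ factors, the work per operation for $\sqrt n\le b\le n/3$ lies between $\log(n/b)$ and its square.

Three questions remain. (1)~Can deletions be handled in $\Oh(L(b))$ work? The square arises because a deletion may release edges at every level, and each released edge is then carried through the later levels. (2)~Can the $\log\log n$ factors be removed, leaving a bound in $n/b$ alone? (3)~Is sublogarithmic work possible deterministically? Our routes have low load only in expectation, and an adversary who saw them could delete edges at their most heavily used cells.

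\end{document}
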